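\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of scattering for the radial defocusing energy sub-critical wave equation in 3D\footnote{MSC classes: 35L71, 35L05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of R. Shen: if $3\le p<5$, then radial solutions of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in three space dimensions scatter, with a uniform $L^{2(p-1)}$ space-time bound, provided that $\nabla u_0$ and $u_1$ are square integrable against $(1+|x|)^{1+2\eps}dx$. One weighted energy identity, integrated over one family of regions, gives both a space-time estimate and a point-wise estimate. The theorem follows from these by the Cauchy--Schwarz inequality and Plancherel's theorem. Once the solution has been constructed, no Strichartz estimate, fractional chain rule or bootstrap argument is needed.
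\end{abstract}

\section{Introduction}

We study real-valued solutions of the Cauchy problem
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = - |u|^{p-1}u, & (x,t) \in \Rm^3 \times \Rm; \\
 (u,u_t)|_{t=0} = (u_0,u_1), & \end{array}\right.\quad (CP1)
\]
with $3\le p<5$. Scaling preserves the norm of $\dot H^{s_p}\times\dot H^{s_p-1}$, where $s_p=3/2-2/(p-1)\in[1/2,1)$. Solutions of finite energy are global, and the question is whether they approach free waves as $t\to\pm\infty$. The conformal conservation law shows that they do for data whose energy is finite with the weight $1+|x|^2$, see \cite{conformal}. For radial data, Shen \cite{shen} lowered the weight to $(1+|x|)^{1+2\eps}$. His proof estimates the solution outside a light cone, passes to hyperbolic coordinates inside it, and applies a Morawetz estimate to the transformed equation. Several other routes have been found since.
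\begin{itemize}
 \item The shortest one known to us is \cite{shenmorawetz}. It combines the Morawetz inequality of Perthame and Vega \cite{pv}, a weighted estimate for the exterior energy and a radial point-wise inequality. It allows weaker weights, but it excludes $p=3$ and takes the final step to scattering from \cite{shen}.
 \item Yang \cite{yang} removed the radial assumption by combining integrated local energy decay with the $r$-weighted estimates of Dafermos and Rodnianski \cite{dr}. Shen's theory of inward and outward energies gives non-radial results for weaker weights \cite{shennonradial}. In the radial case it gives scattering in the energy space for still weaker ones \cite{shenenergy,sheninward}.
 \item Dodson \cite{dodson1,dodson2} proved scattering for all radial data in the critical Sobolev space, by a much longer argument.
\end{itemize}
Those of these works that obtain scattering in the critical space first bound the $L^{2(p-1)}$ space-time norm, and then need a second nonlinear argument based on Strichartz estimates.

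\paragraph{Main Result} We prove the main theorem of \cite{shen} in the following form. Here $\mathbf S_L(t)$ denotes the free wave group acting on pairs of data.

\begin{theorem}\label{main}
Let $3\le p<5$ and $A,\eps>0$. Suppose that $(u_0,u_1)\in\dot H^1\times L^2$ is radial and
\[
 \|\nabla u_0\|_{L^2(\Rm^3;d\mu)},\ \|u_1\|_{L^2(\Rm^3;d\mu)}\le A,\qquad d\mu=(1+|x|)^{1+2\eps}dx.
\]
Then the solution $u$ of (CP1) is global and
\begin{equation}\label{main bound}
 \|u\|_{L^{2(p-1)}(\Rm^3\times\Rm)}\le C(p,\eps)\,(A^2+A^{p+1})^{1/4}.
\end{equation}
Moreover, there are pairs $(u_0^\pm,u_1^\pm)$ such that, for every $s\in[1/2,1]$, they belong to $\dot H^s\times\dot H^{s-1}$ and
\begin{equation}\label{main scattering}
 \lim_{t\to\pm\infty}\left\|(u(\cdot,t),u_t(\cdot,t))-\mathbf S_L(t)(u_0^\pm,u_1^\pm)\right\|_{\dot H^s\times\dot H^{s-1}}=0.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{shen}, scattering means \eqref{main scattering} for $s\in[s_p,1]$, and the bound in \eqref{main bound} is an unspecified constant $C(A,\eps,p)$. So Theorem \ref{main} contains the full statement given there.
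\end{remark}

\paragraph{The idea} Write $r=|x|$ and $w=ru$. We multiply the equation for $w$ by $(1+r)^\gamma(w_t+w_r)$, with $\gamma$ slightly larger than $1$, and integrate over the exterior of a forward light cone.
\begin{itemize}
 \item The interior term bounds the space-time integral of $(1+r^{-1})|u|^{p+1}$.
 \item The term on the cone controls the derivative of $w$ along outgoing rays, which gives $|u|\lesssim\min\{r^{-1/2},r^{-1}\}$.
\end{itemize}
Multiplying the first estimate by the power $p-3$ of the second gives \eqref{main bound}. Multiplying it by the power $p-1$ places the nonlinearity in a weighted $L^2$ space, and this alone makes the Duhamel integral converge for all $s\in[1/2,1]$.

The ingredients are known. The multiplier is that of Dafermos and Rodnianski \cite{dr}, and integrating its flux along outgoing rays is a standard part of their method. The closest earlier work is Yang's \cite[Section 4]{yang}, where the corresponding interior and flux terms are computed for (CP1). Without the weight, the identity is Shen's flux formula for the inward energy \cite{shenenergy}. Absorbing $|u|^{p-3}$ by a radial point-wise bound is an idea from \cite{shen,shenmorawetz}. Lemma \ref{linear} is the dual of a weighted $L^2$ estimate of the classical Kato--Morawetz type \cite{kato,morawetz,hidano}. Our contribution is the observation that the two terms of this one identity are exactly what that linear estimate requires. This makes a separate Morawetz estimate, the splitting into regions and the scattering criterion unnecessary.

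\paragraph{The structure of this paper} Section 2 recalls the classical existence theory and proves the linear estimate. Section 3 contains the weighted energy estimate. Theorem \ref{main} is deduced in Section 4.

\section{Preliminary Results}

\subsection{Notations}

\paragraph{The weight} Throughout, $a(r)=(1+r)^\gamma$ with $0<\gamma\le 3/2$. Constants implied by $\lesssim$ depend only on $p$ and $\gamma$.

\paragraph{Radial functions} We identify a radial function with a function of $r=|x|$. If $f\in\dot H^1(\Rm^3)$ is radial, then $f(r)=-\int_r^\infty f'(\rho)\,d\rho$. Since $a$ is nondecreasing, the Cauchy--Schwarz inequality gives
\begin{equation}\label{radial}
 |f(r)|^2\le\int_r^\infty\frac{d\rho}{a\rho^2}\int_r^\infty a\rho^2|f'|^2d\rho\le\frac{1}{r\,a(r)}\int_{\Rm^3}a\,|\nabla f|^2dx.
\end{equation}
The same holds with $a$ replaced by $1$.

\subsection{Local theory}

The only nonlinear result that we quote is the classical one which defines the solution. It concerns bounded time intervals only.

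\begin{theorem}\label{cauchy}
Let $3\le p<5$ and $(u_0,u_1)\in(\dot H^1\cap L^{p+1})\times L^2$.
\begin{itemize}
 \item[(a)] There is a unique $u\in L^{2p/(p-3)}_{\rm loc}(\Rm;L^{2p})$ with $(u,u_t)\in C(\Rm;\dot H^1\times L^2)$ such that
 \begin{equation}\label{duhamel}
  \mathbf S_L(-t)(u(\cdot,t),u_t(\cdot,t))=(u_0,u_1)+\int_0^t\mathbf S_L(-t')(0,F(\cdot,t'))\,dt',
 \end{equation}
 where $F=-|u|^{p-1}u\in L^1_{\rm loc}(\Rm;L^2)$. It is radial if the data are.
 \item[(b)] If a sequence of such data converges to $(u_0,u_1)$ in $\dot H^1\times L^2$, then the solutions converge to $u$ in $\dot H^1$ at every time.
 \item[(c)] If $u_0,u_1$ are smooth and supported in $|x|\le R$, then $u$ is of class $C^2$ and is supported in $|x|\le R+|t|$.
\end{itemize}
\end{theorem}

Parts (a) and (b) go back to Ginibre and Velo \cite{gv}. In the form above they come from energy conservation and the usual contraction argument with the estimates of \cite{strichartz}, whose time step depends only on the $\dot H^1\times L^2$ norm. Part (c) is due to J\"orgens \cite{jorgens}; see also \cite{sogge}.

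\subsection{A linear estimate}

\begin{lemma}\label{linear}
Let $s\in[1/2,1]$, and let $m>0$ be a measurable function such that
\begin{equation}\label{condition m}
 \int_0^\infty\sin^2(kr)\,m(r)\,dr\le Bk^{2-2s}\qquad\hbox{for all }k>0.
\end{equation}
Then for every bounded interval $I$ and every real radial $F\in L^1(I;L^2)$,
\[
 \left\|\int_I\mathbf S_L(-t)(0,F(\cdot,t))\,dt\right\|_{\dot H^s\times\dot H^{s-1}}^2\lesssim B\int_I\int_{\Rm^3}\frac{|F(x,t)|^2}{m(|x|)}\,dx\,dt.
\]
\end{lemma}

\begin{proof}
By truncation in $x$ and Fatou's lemma on the Fourier side, we may assume that $F$ is supported in a ball. Put $k=|\xi|$. The Fourier transform of $\mathbf S_L(-t)(0,F)$ is $(-k^{-1}\sin(kt)\hat F,\ \cos(kt)\hat F)$, where
\[
 \hat F(\xi,t)=\frac{4\pi}{k}\int_0^\infty\sin(kr)\,rF(r,t)\,dr
\]
is real. Hence the left hand side of the estimate is a constant multiple of
\[
 \int_0^\infty k^{2s-2}\left|\int_0^\infty\sin(kr)H(r,k)\,dr\right|^2dk,\qquad H(r,k)=\int_Ie^{ikt}\,rF(r,t)\,dt.
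\]
By the Cauchy--Schwarz inequality in $r$ and \eqref{condition m}, this is at most $B\int_0^\infty\!\int_0^\infty|H|^2m^{-1}dk\,dr$. Finally, Plancherel's theorem in $t$ gives $\int_0^\infty|H|^2dk\le2\pi\int_Ir^2|F|^2dt$.
\end{proof}

\section{A Weighted Energy Estimate}

\begin{proposition}\label{key}
Let $3\le p<5$, and let $(u_0,u_1)\in\dot H^1\times L^2$ be radial data with
\[
 M=\int_{\Rm^3}a(|x|)\left(|\nabla u_0|^2+|u_1|^2+|u_0|^{p+1}\right)dx<\infty.
\]
Then the solution of (CP1) satisfies
\begin{align}
 \int_\Rm\int_{\Rm^3}\frac{a(|x|)}{|x|}\,|u|^{p+1}dx\,dt&\lesssim M;\label{bulk}\\
 |r\,u(r,t)|^2&\lesssim M\int_0^r\frac{d\rho}{a(\rho)},\qquad r>0,\ t\in\Rm.\label{pointwise}
\end{align}
\end{proposition}

\begin{proof}
By time reversal we only consider $t\ge0$. Assume first that the data are smooth and compactly supported, so that Theorem \ref{cauchy}(c) applies. Set
\[
 w=ru,\qquad z=w_t+w_r,\qquad V=\frac{r^2|u|^{p+1}}{p+1}.
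\]
The equation $w_{tt}-w_{rr}=-r|u|^{p-1}u$ and the relation $r(u_t+u_r)=z-u$ give
\[
 (\partial_t-\partial_r)\frac{z^2}{2}=-r|u|^{p-1}u\,z,\qquad(\partial_t+\partial_r)V=r|u|^{p-1}u\,z-\frac{p-1}{r}V.
\]
We add these and multiply by $a$. Since $0\le a'\le\gamma a/r$ and $p-1-\gamma\ge1/2$,
\begin{equation}\label{identity}
 \partial_t\Big[a\Big(V+\frac{z^2}{2}\Big)\Big]+\partial_r\Big[a\Big(V-\frac{z^2}{2}\Big)\Big]
 =-\frac{a'z^2}{2}-\Big(\frac{(p-1)a}{r}-a'\Big)V\le-\frac{aV}{2r}.
\end{equation}
At $t=0$, the identity $w_r^2=r^2u_r^2+(ru^2)_r$ and an integration by parts show that
\begin{equation}\label{initial}
 \int_0^\infty a\,w_r^2\,dr=\int_0^\infty\left(a\,r^2u_r^2-a'\,ru^2\right)dr\le M.
\end{equation}
Therefore $\int_0^\infty a(V+z^2/2)\,dr\lesssim M$ at $t=0$.

Given $T>0$ and $\tau\le T$, we integrate \eqref{identity} over
\[
 \Omega=\{(r,t):0<t<T,\ r>\max\{0,t-\tau\}\}.
\]
The outward flux is nonnegative on $t=T$. It is also nonnegative on $r=0$, where $V=0$. On the ray $t=r+\tau$ it equals $az^2\,dr$. Writing $r_0=\max\{0,-\tau\}$, we obtain
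\begin{equation}\label{flux}
 \iint_\Omega\frac{aV}{2r}\,dr\,dt+\int_{r_0}^{T-\tau}a(r)\,z(r,r+\tau)^2\,dr\lesssim M.
\end{equation}
Taking $\tau=T\to\infty$ proves \eqref{bulk}. Next, given $R>0$, take $\tau=T-R$. Since $w$ vanishes on $r=0$ and $z$ is its derivative along the ray,
\[
 w(R,T)=\int_0^{r_0}w_r(r,0)\,dr+\int_{r_0}^Rz(r,r+\tau)\,dr.
\]
The Cauchy--Schwarz inequality, \eqref{initial} and \eqref{flux} now give \eqref{pointwise}.

For general data, multiply $(u_0,u_1)$ by a smooth radial cut-off $\chi(x/n)$, equal to $1$ for $|x|\le n$ and to $0$ for $|x|\ge2n$. By \eqref{radial}, the term $u_0\nabla[\chi(x/n)]$ has squared norm $\lesssim M$ in $L^2(a\,dx)$, and hence $\lesssim M/a(n)\to0$ in $L^2(dx)$. After mollification we get radial $C_c^\infty$ data that converge to $(u_0,u_1)$ in $\dot H^1\times L^2$ and have weighted energies $\lesssim M$. By Theorem \ref{cauchy}(b) and \eqref{radial} with weight $1$, their solutions converge to $u$ at every point with $r>0$. So \eqref{pointwise} passes to the limit, and so does \eqref{bulk} by Fatou's lemma.
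\end{proof}

\section{Proof of the Main Theorem}

Fix $\gamma=\min\{1+2\eps,3/2\}>1$. By \eqref{radial} we have $|u_0|^2\le A^2/(ra)$, and thus
\[
 \int_{\Rm^3}a\,|u_0|^{p+1}dx\lesssim A^{p+1}\int_0^\infty r^{(3-p)/2}a^{-(p-1)/2}\,dr\lesssim A^{p+1}.
\]
The last integral converges at $0$ because $p<5$, and at infinity because the integrand is at most $1/a$ for $r\ge1$. Hence $M\lesssim A^2+A^{p+1}$, and $u$ is global by Theorem \ref{cauchy}.

Put $h(r)=\min\{r,1\}$. Since $\gamma>1$, we have $a/r\ge1/h$ and $\int_0^rd\rho/a\lesssim h$. Proposition \ref{key} therefore gives
\begin{equation}\label{two}
 \int_\Rm\int_{\Rm^3}\frac{|u|^{p+1}}{h}\,dx\,dt\lesssim M,\qquad\qquad|u|^2\lesssim\frac{Mh}{r^2}.
\end{equation}

\subsection{The space-time bound}

We have $h/r^2\le1/h$, $1/h\ge1$ and $0\le(p-3)/2<1$. So the second estimate in \eqref{two} implies $|u|^{p-3}\lesssim M^{(p-3)/2}/h$, and the first one yields
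\[
 \int_\Rm\int_{\Rm^3}|u|^{2(p-1)}dx\,dt=\int_\Rm\int_{\Rm^3}|u|^{p-3}|u|^{p+1}dx\,dt\lesssim M^{(p-1)/2}.
\]
This is \eqref{main bound}.

\subsection{Scattering}

Let $F=-|u|^{p-1}u$ and
\[
 m(r)=h\Big(\frac{h}{r^2}\Big)^{(p-1)/2}=\begin{cases}r^{(3-p)/2},&r\le1;\\ r^{1-p},&r\ge1.\end{cases}
\]
By \eqref{two},
\begin{equation}\label{force}
 \int_\Rm\int_{\Rm^3}\frac{|F|^2}{m}\,dx\,dt\lesssim M^{(p-1)/2}\int_\Rm\int_{\Rm^3}\frac{|u|^{p+1}}{h}\,dx\,dt<\infty.
\end{equation}
Because $3\le p<5$, the function $m$ is integrable on $(0,\infty)$ and $m\le r^{-2}$. Hence, for every $s\in[1/2,1]$,
\[
 \int_0^\infty\sin^2(kr)\,m(r)\,dr\lesssim\min\{1,k\}\le k^{2-2s}.
\]
Lemma \ref{linear} and \eqref{force} show that the integral in \eqref{duhamel} belongs to $\dot H^s\times\dot H^{s-1}$ and satisfies the Cauchy criterion there as $t\to\pm\infty$.

The initial data lie in these spaces too. Indeed $a^{-1/2}\in L^6(\Rm^3)$, so H\"older's and Sobolev's inequalities give $\nabla u_0,u_1\in L^2\cap L^{3/2}\subset L^2\cap\dot H^{-1/2}\subset\dot H^{s-1}$. Thus the right hand side of \eqref{duhamel} has limits $(u_0^\pm,u_1^\pm)$ in $\dot H^s\times\dot H^{s-1}$. They do not depend on $s$, being also limits in the sense of distributions. Since $\mathbf S_L(t)$ is an isometry of each of these spaces, \eqref{main scattering} follows. Theorem \ref{main} is proved. \qed

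\begin{remark}
The same argument recovers the later scattering theorem of \cite{shenenergy}. Let the data be radial with $M<\infty$ for some $\frac{5-p}{p+1}<\gamma<1$. Now $\int_0^rd\rho/a\lesssim r/a$, so \eqref{pointwise} gives $|u|^2\lesssim M/(ra)$. Choose $m=r^{(3-p)/2}a^{-(p+1)/2}$. Then
\[
 |F|^2/m\lesssim M^{(p-1)/2}\,(a/r)\,|u|^{p+1},
\]
which is integrable over space-time by \eqref{bulk}. The function $m$ is integrable on $(0,\infty)$ because $p<5$ and $\gamma>\frac{5-p}{p+1}$. So Lemma \ref{linear} applies with $s=1$, and $u$ scatters in $\dot H^1\times L^2$. This does not reach the endpoint $\gamma=\frac{5-p}{p+1}$, which is treated in \cite{sheninward}.
\end{remark}

\end{document}
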